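\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
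\newcommand{\sS}{\mathcal{S}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On coisotropic deformations along multivalued one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandiera and Manetti proved that a coisotropic submanifold $Z$ of a holomorphic Poisson manifold can be deformed along the image of a holomorphic one-form under the anchor map, provided that the Hodge to de Rham spectral sequence of $Z$ degenerates. We prove a non-abelian version of their theorem. If $Z$ is compact K\"ahler, every polystable Higgs bundle of rank $r$ with vanishing discriminant, and hence every semisimple representation of $\pi_1(Z)$ in $GL_r(\C)$, gives a convergent deformation of the cycle $r[Z]$ through coisotropic cycles, tangent to the image of its spectral cycle. The statement fails for general stable Higgs bundles. For single-valued forms we weaken the degeneration hypothesis to the surjectivity of $H^1(Z,\C)\to H^1(Z,\Oh_Z)$, and show that this is optimal up to a product with an elliptic curve.
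\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a coisotropic submanifold of a holomorphic Poisson manifold $(X,\pi)$, with normal bundle $N$. Contraction with $\pi$ gives the anchor map
\[\pi^{\#}\colon T^*Z\to N,\]
which turns closed holomorphic one-forms on $Z$ into first order coisotropic deformations of $Z$. Bandiera and Manetti \cite[\S 6]{BM} proved that these deformations extend over $\C[[t]]$ when the Hodge to de Rham spectral sequence of $Z$ degenerates at $E_1$. Their result is the counterpart of Hitchin's theorem on Poisson deformations \cite{hitchin,FM}, and it contains the unobstructedness theorem of Voisin and McLean for compact K\"ahler Lagrangians \cite{voisin,mclean}. The Lagrangian statement has been extended to normal crossing subvarieties by Lehn \cite{lehn} and to log-Lagrangian submanifolds by Ran \cite{ran}.

In all these results a single copy of $Z$ moves along a single-valued form. Our aim is to move the multiples $r[Z]$ along \emph{multivalued} forms, that is, along compact cycles in $T^*Z$ of degree $r$ over $Z$. Such forms arise as the eigenvalues of Higgs fields, and they can exist when $Z$ has no holomorphic one-form. For a curve in a K3 surface the picture is the degeneration of the Mukai system to the Hitchin system, due to Donagi, Ein and Lazarsfeld \cite{DEL}. Spectral covers in higher dimension appear in \cite{DM}, and the degeneration is studied in higher dimension by Zhao \cite{zhao}. For special Lagrangians, branched deformations along nondegenerate two-valued harmonic forms were constructed by He \cite{he}.

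In the first part of the paper we settle the single-valued case (Theorem~\ref{thm.rankone}). The conclusion of Bandiera and Manetti holds for all closed forms as soon as
\[H^1(Z,\C)\to H^1(Z,\Oh_Z)\]
is surjective. When this map is not surjective, the product of $Z$ with an elliptic curve has a Lagrangian embedding for which the conclusion is false. The sufficiency is the analog of a criterion of Fiorenza and Manetti for Poisson deformations \cite[Theorem 5.3]{FM}, and its proof is short.

The second part contains the main result (Theorem~\ref{thm.main}). Let $Z$ be compact K\"ahler of dimension $n$, with K\"ahler class $\kappa$, and let $C$ be the spectral cycle of a polystable Higgs bundle $(E,\theta)$ of rank $r$ such that
\[\bigl(2rc_2(E)-(r-1)c_1(E)^2\bigr)\kappa^{n-2}=0 .\]
\emph{Then there is an analytic family of coisotropic cycles $\sC_t$ in $X$ which tends to $r[Z]$ and which, after a rescaling by $1/t$ in the normal directions, tends to $\pi^{\#}_*C$.} There is no hypothesis on $X$, on $\pi$, on $c_1(E)$, on the canonical bundle of $Z$, or on the singularities and multiplicities of $C$. For $r=1$ this is the compact K\"ahler case of the theorem of \cite{BM}. We also prove the same conclusion for all multivalued forms with smooth support. As an application, if no multiple of a projective Lagrangian submanifold moves, then its fundamental group has only finitely many semisimple representations in each rank.

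The proof has three steps. We first write $Z\subset X$ as the image, under a Poisson map, of a Lagrangian embedding $Z\subset Y$; this is a reduction of the symplectic realization of Karasev and Weinstein, in the holomorphic form given by Broka and Xu \cite{BX}. We then quantize the deformation of $Y$ to the normal cone by means of half-forms, in the spirit of \cite{DS}, and observe that its Kodaira--Spencer class is killed by $\hbar$. Finally, Simpson's formality theorem shows that there is no $\hbar$-torsion. The idea of the last step comes from Kaledin's work on formality in families \cite{kaledin}, which Mladenov \cite{mladenov} applied to the self-extensions of $K_Z^{1/2}$ on a Lagrangian.

It is natural to ask whether every multivalued form on a compact K\"ahler manifold can be integrated in this way. This is true on curves. In the last section we show that it is false on projective threefolds, already for stable Higgs bundles of rank two (Theorem~\ref{thm.counter}). We do not know what happens on surfaces, and we do not obtain a necessary and sufficient condition in the multivalued case.

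\section{Review of normal cones and Higgs bundles}

All manifolds are connected. We use the signs $\pi^{\#}(df)(g)=\{g,f\}$ and, on a cotangent bundle, $\{v,f\}=v(f)$ for a vector field $v$ and a function $f$ on the base. Other conventions only replace $t$ by $-t$. A closed subspace is coisotropic if its ideal is closed under the bracket. If $Z$ is Lagrangian in a symplectic manifold, we identify its normal bundle with $T^*Z$ through the anchor map. We write $\sP=\Sym\Theta_Z$ for the sheaf on $Z$ of fibrewise polynomial functions on $T^*Z$.

Let $\sX\to\C$ be the deformation of $X$ to the normal cone of $Z$. Its fibres are $\sX_t=X$ for $t\neq0$ and $\sX_0=N$. If $(z,x)$ are coordinates on $X$ with $Z=\{x=0\}$, then $(z,x/t,t)$ are coordinates on $\sX$. There is a natural map $\sX\to X$, which restricts to the projection $N\to Z$ on the central fibre. The construction is functorial for maps of pairs.

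\begin{definition}\label{def.integrable}
Let $Z$ be compact of dimension $n$. A \emph{multivalued one-form} on $Z$ is an effective $n$-cycle $C$ on $T^*Z$ with compact support. The support is then finite over $Z$, and we denote by $r$ the degree of $C$ over $Z$.

If $Z\subset X$ is coisotropic, we say that $\pi^{\#}_*C$ is \emph{integrable} if there are a disc $\Delta\ni0$ and an effective $(n+1)$-cycle $\sC$ on $\sX|_\Delta$ such that:
\begin{enumerate}
\item the support of $\sC$ is proper over $\Delta$ and has no component in a fibre;
\item the cycles $\sC_t=\sC\cdot\sX_t$ satisfy $\sC_0=\pi^{\#}_*C$;
\item for $t\neq0$, every irreducible component of $\sC_t$ is coisotropic in $X$.
\end{enumerate}
\end{definition}

The images in $X$ of the cycles $\sC_t$ form a deformation of $r[Z]$. If $C$ is the graph of a form $\omega$, this is a deformation of $Z$ with Kodaira--Spencer class $\pi^{\#}(\omega)$. A sum of integrable cycles is integrable.

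A Higgs bundle $(E,\theta)$ on $Z$ is a holomorphic vector bundle with a field $\theta\in H^0(Z,\End E\otimes\Omega^1_Z)$ such that $\theta\wedge\theta=0$. It is a $\sP$-module, hence a coherent sheaf on $T^*Z$. The cycle of this sheaf is the \emph{spectral cycle}, a multivalued one-form of degree $\operatorname{rk}E$. It is determined by the characteristic polynomials of the operators $\theta(v)$, $v\in\Theta_Z$, over a dense open subset of $Z$.

We shall need the following facts; see \cite[Theorem 1, Proposition 3.4]{S88} and \cite[Lemma 2.2]{S92}.

\begin{theorem}[Simpson]\label{thm.simpson}
Let $Z$ be compact K\"ahler, with K\"ahler class $\kappa$, and let $(E,\theta)$ be a polystable Higgs bundle of rank $r$. If $n\ge2$, assume that
\begin{equation}\label{eq.bogomolov}
\bigl(2rc_2(E)-(r-1)c_1(E)^2\bigr)\kappa^{n-2}=0 .
\end{equation}
Then $E$ has a hermitian metric $h$ such that, setting $D''=\debar+\theta$ and $D'=\de_h+\theta^*$, the connection $D'+D''$ has scalar curvature.

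On the graded Lie algebra $\mathfrak l$ of smooth forms with values in $\End E$, the operators $D'$ and $D''$ are anticommuting derivations of square zero. If $\mathfrak k=\ker D'\subset\mathfrak l$, the inclusion $(\mathfrak k,D'')\to(\mathfrak l,D'')$ is a quasi-isomorphism, and the cohomology is finite dimensional.
\end{theorem}

Here ``scalar'' means that the curvature is a two-form times the identity of $E$. The Higgs bundles attached to semisimple representations of $\pi_1(Z)$ are polystable with vanishing Chern classes, so they satisfy these hypotheses.

\section{Deformations induced by closed one-forms}

Let $W$ be a holomorphic Poisson manifold and $S\subset W$ a coisotropic subspace. Denote by $\Oh$ the sheaf on $S$ of germs of holomorphic functions on $W$, and by $\sI\subset\Oh$ the ideal of $S$. The Baker--Campbell--Hausdorff (BCH) formula for the Poisson bracket defines sheaves of groups
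\[\sH=\exp\bigl(t(\sI\oplus\C)[[t]]\bigr)\subset\sG=\exp\bigl(t\Oh[[t]]\bigr).\]
An element $e^a\in\sG$ acts on $\Oh[[t]]$ by the Poisson automorphism $\exp\{a,\cdot\}$, and $\sH$ preserves $\sI[[t]]$. Cover $S$ by contractible open sets $S_i=S\cap W_i$ with $W_i\subset W$ Stein; there are arbitrarily fine coverings of this kind.

\begin{lemma}\label{lem.abelian}
Assume that $H^1(S,\C)\to H^1(S,\Oh_S)$ is surjective. Let $(h_{ij})$ be a cocycle with values in $\sG$ which lies in $\sH$ modulo $t^m$, $m\geq1$. Then there are $a_i\in t^m\Oh(S_i)[[t]]$ such that $e^{-a_i}h_{ij}e^{a_j}\in\sH$.
\end{lemma}

\begin{proof}
Write $\log h_{ij}\equiv b_{ij}+c_{ij}+t^me_{ij}$ modulo $t^{m+1}$, where $b_{ij}\in t\sI[t]$, $e_{ij}\in\Oh$, and $c_{ij}\in t\C[t]$ has degree less than $m$. The last two terms are central modulo $t^{m+1}$, and $\sI$ is a Lie subalgebra. Hence the cocycle condition, restricted to $S$, reads $\delta c+t^m\,\delta e|_S=0$, where $\delta$ is the \v{C}ech differential. In particular $e|_S$ is a cocycle of $\Oh_S$.

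By hypothesis $e_{ij}|_S=\lambda_{ij}+(u_i-u_j)|_S$, with $\lambda_{ij}$ locally constant and $u_i\in\Oh(S_i)$. Then $e^{-t^mu_i}h_{ij}e^{t^mu_j}$ lies in $\sH$ modulo $t^{m+1}$. Iterate and pass to the limit.
\end{proof}

\begin{theorem}\label{thm.rankone}
Let $Z$ be a complex manifold and let $T$ be an elliptic curve.
\begin{enumerate}
\item Assume that $H^1(Z,\C)\to H^1(Z,\Oh_Z)$ is surjective. Then, for every coisotropic embedding $Z\subset(X,\pi)$ and every closed holomorphic one-form $\omega$ on $Z$, the first order deformation $\pi^{\#}(\omega)$ extends to a coisotropic deformation over $\C[[t]]$.
\item If the map is not surjective, there are a Lagrangian embedding of $Z\times T$ in a holomorphic symplectic manifold and a closed holomorphic one-form $\omega$ on $Z\times T$ such that $\pi^{\#}(\omega)$ has no coisotropic extension over $\C[t]/(t^3)$.
\end{enumerate}
\end{theorem}

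\begin{proof}
(1) Take $W=X$ and $S=Z$, and choose $f_i\in\Oh(S_i)$ with $df_i|_Z=\omega$. The cocycle $e^{-tf_i}e^{tf_j}$ lies in $\sH$ modulo $t^2$. Let $a_i$ be given by Lemma~\ref{lem.abelian} with $m=2$. The coisotropic ideals $e^{tf_i}e^{a_i}(\sI[[t]])$ agree on overlaps and define a flat formal deformation of $Z$. Modulo $t^2$ its equations are $u=t\{u,f_i\}$, for $u\in\sI$, so its first order term is $\pi^{\#}(\omega)$.

(2) Let $(\alpha_{ij})$ be a cocycle of $\Oh_Z$, on a covering by coordinate balls $U_i$, whose class does not come from $H^1(Z,\C)$. Let $w$ be the flat coordinate on $T$, and write the Liouville form of $T^*(U_i\times T)$ as $p\,dz+s\,dw$. The maps
\[(z,p,w,s)\mapsto\bigl(z,\;p+\tfrac12s^2d\alpha_{ij},\;w-s\alpha_{ij},\;s\bigr)\]
change this form by $-d(\frac12s^2\alpha_{ij})$, satisfy the cocycle condition and fix the zero sections. They glue the manifolds $T^*(U_i\times T)$ to a symplectic manifold containing $Z\times T$ as a Lagrangian.

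Take $\omega=dw$. A coisotropic extension over $\C[t]/(t^3)$ is given in the $i$-th chart by the graph of $t\,dw+t^2\beta_i$, with $\beta_i$ closed. The gluing condition is $\beta_i-\beta_j=\frac12d\alpha_{ij}$. On $U_i\times\{0\}$ we can write $\beta_i=df_i$. Then $\alpha_{ij}-2(f_i-f_j)$ is locally constant, contrary to the choice of $\alpha$.
\end{proof}

\begin{remark}
Degeneration at $E_1$ implies both the hypothesis of (1) and the closedness of all holomorphic one-forms, so (1) contains the theorem of \cite{BM}. It also applies to the Iwasawa manifold, whose spectral sequence does not degenerate at $E_1$. Part (2) applies to the Calabi--Eckmann threefolds, which have $b_1=0$ and $h^{0,1}=1$. If $Z$ is compact, the K\"unneth formula shows that the surjectivity holds for $Z$ if and only if it holds for $Z\times T$. It is therefore equivalent to the unobstructedness of the anchor deformations in all coisotropic embeddings of $Z\times T$.
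\end{remark}

\section{Lagrangian models of coisotropic submanifolds}\label{sec.models}

In this section and in the next two, $Z$ is a compact K\"ahler coisotropic submanifold of $(X,\pi)$, of dimension $n$.

\begin{proposition}\label{prop.model}
There are a holomorphic symplectic manifold $(Y,\sigma)$ containing $Z$ as a Lagrangian submanifold, and a holomorphic Poisson map $\phi\colon Y\to X$ which is the identity on $Z$. The map induced by $\phi$ on normal bundles is $\pi^{\#}\colon T^*Z\to N$.
\end{proposition}

\begin{proof}
By the main theorem of \cite{BX}, applied to $(X,-\pi)$, there are a holomorphic symplectic manifold $G$ containing $X$ as a Lagrangian submanifold and a holomorphic submersion $\rho\colon G\to X$, equal to the identity on $X$, such that $\{\rho^*f,\rho^*g\}=-\rho^*\{f,g\}$.

The Hamiltonian fields of the functions $\rho^*f$ span a foliation $\sV$, the symplectic orthogonal of $\ker d\rho$. Along $X$ we have $TG=TX\oplus\ker d\rho$, hence also $TG=TX\oplus\sV$. After shrinking $G$, the projection along the leaves of $\sV$ is a holomorphic retraction $\tau\colon G\to X$. Locally, the functions $\tau^*f$ are exactly those commuting with all the $\rho^*g$. Therefore $\{\tau^*f,\tau^*g\}=\tau^*\{f,g\}'$ for some bracket $\{\,,\}'$ on $X$. Since $\tau^*f-\rho^*f$ vanishes on the Lagrangian $X$, we have
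\[0=\{\tau^*f-\rho^*f,\tau^*g-\rho^*g\}|_X=\{f,g\}'-\{f,g\}.\]
Thus $\tau$ is a Poisson map.

The submanifold $\rho^{-1}(Z)$ is coisotropic. Its characteristic foliation $\sK$ has codimension $2n$ and is contained in $\sV$, so $\sK\cap TZ=0$. Choose a differentiable submanifold $Y\subset\rho^{-1}(Z)$ which contains $Z$ and whose tangent spaces are complementary to $\sK$. It is locally identified with the leaf space of $\sK$, from which it inherits a complex structure and a holomorphic symplectic form. For these structures $Z$ is a complex Lagrangian submanifold. The functions $\tau^*f$ commute with the generators $\rho^*u$, $u\in\sI_Z$, of the ideal of $\rho^{-1}(Z)$. Hence they descend to the local leaf spaces, compatibly with brackets, and $\phi=\tau|_Y$ is holomorphic and Poisson.

The last assertion is the identity $\{\phi^*u,\phi^*f\}|_Z=\{u,f\}|_Z$ for $u\in\sI_Z$ and $f\in\Oh_X$.
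\end{proof}

\begin{lemma}\label{lem.stokes}
Every compact irreducible $n$-dimensional subvariety $S$ of a sufficiently small neighbourhood of $Z$ in $Y$ is Lagrangian.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Choose a tubular neighbourhood whose retraction has complex linear differential along $Z$. On it $\sigma$ is exact, because $\sigma|_Z=0$. Let $\eta$ be the sum of the pull-back of a K\"ahler form on $Z$ and of $i\de\debar\sum_j\chi_j|x_j|^2$, where the $x_j$ are local systems of equations of $Z$ and $(\chi_j)$ is a partition of unity. The real form $\eta$ is closed, and it is a positive $(1,1)$-form on $T_yY$ for every $y\in Z$.

Hence $\beta\wedge\overline\beta\wedge\eta^{n-2}>0$ on every complex $n$-plane in $T_yY$, for every nonzero $(2,0)$-form $\beta$ on that plane. By compactness this remains true for $y$ near $Z$. Stokes' theorem gives $\int_S\sigma\wedge\overline\sigma\wedge\eta^{n-2}=0$, so $\sigma$ vanishes on the smooth locus of $S$.
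\end{proof}

Let $\sY\to\C$ be the deformation of $Y$ to the normal cone of $Z$, so that $\sY_0=T^*Z$. By a \emph{formal family} in $\sY$ we mean a compatible system of compact subspaces of $\sY\times_\C\Spec\C[t]/(t^k)$, $k\ge1$, flat over $\C[t]/(t^k)$.

\begin{lemma}\label{lem.artin}
If $C$ is the $n$-dimensional cycle of the central fibre of a formal family in $\sY$, then $\pi^{\#}_*C$ is integrable.
\end{lemma}

\begin{proof}
The family is a formal section of the relative Douady space of $\sY\to\C$ \cite{pourcin}. By Artin's theorem \cite{artin} there is a convergent section through the same point. This is a subspace $\sS\subset\sY|_\Delta$, flat and proper over a disc, with the given central fibre. By flatness its $(n+1)$-dimensional cycle $[\sS]$ has no component in a fibre, and $[\sS]\cdot\sY_0=C$.

The map $\phi$ induces a map $\Phi\colon\sY\to\sX$ over $\C$, equal to $\pi^{\#}$ on the central fibres. Its restriction to $\sS$ is proper, and it is finite for $t=0$ because $\sS_0$ is finite over $Z$. After shrinking $\Delta$ it is finite. Put $\sC=\Phi_*[\sS]$; the projection formula gives $\sC_0=\pi^{\#}_*C$.

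For small $t\ne0$ the subspace $\sS_t\subset Y$ is close to $Z$. By Lemma~\ref{lem.stokes}, each of its $n$-dimensional components $S$ is Lagrangian. If $f$ and $g$ vanish on $\phi(S)$, then $\phi^*\{f,g\}=\{\phi^*f,\phi^*g\}$ vanishes on $S$. So the components $\phi(S)$ of $\sC_t$ are coisotropic.
\end{proof}

We now describe $\sY$ by gluing. Fix a finite covering of $Z$ by small coordinate open sets $U_i$ with contractible intersections. By Darboux's theorem, the germ of $Y$ along $U_i$ can be identified symplectically with the germ of $T^*U_i$ along the zero section, by a map which is the identity on $U_i$. The rescaling $(z,p,t)\mapsto(z,tp)$ then identifies the completion of $\sY$ along $T^*U_i$ with that of $T^*U_i\times\C$. Let $g_{ij}$ be the transition automorphisms, acting on functions, so that $g_{ij}g_{jk}=g_{ik}$.

\begin{lemma}\label{lem.cocycle}
We have $g_{ij}=\exp\{H_{ij},\cdot\}$ for unique series
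\[H_{ij}=\sum_{k\ge1}t^kH_{ij,k},\qquad H_{ij,k}\in\Sym^{k+1}\Theta_Z(U_{ij}).\]
They satisfy $e^{H_{ij}}e^{H_{jk}}=e^{H_{ik}}$ for the BCH product in $t\sP[[t]]$.
\end{lemma}

\begin{proof}
A change of charts is symplectic and fixes the zero section, so it has the form $(z,p)\mapsto(z+O(p),\,p+O(p^2))$. After rescaling it becomes a Poisson automorphism $g_{ij}$ of $\sP[[t]]$ which is the identity modulo $t$, and whose coefficient of $t^k$ raises the degree in $p$ by $k$. Thus $\log g_{ij}=\sum_{k\ge1}t^k\xi_k$, where $\xi_k$ is a symplectic vector field, homogeneous of weight $k$. By Cartan's formula for the Euler field, $\xi_k$ has a homogeneous Hamiltonian of degree $k+1$. Uniqueness and the last assertion hold because $H\mapsto\{H,\cdot\}$ is injective on polynomials without terms of degree zero.
\end{proof}

\section{Quantization of the normal cone}\label{sec.quantization}

Let $(E,\theta)$ be a Higgs bundle satisfying the hypotheses of Theorem~\ref{thm.simpson}. On each $U_i$ choose a square root $L_i$ of $K_Z$ and an $r$-th root $\Lambda_i$ of $\det E$. On the overlaps choose isomorphisms between these roots which induce the identity on $K_Z$ and on $\det E$. Put
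\[E_i=E|_{U_i}\otimes\Lambda_i^{-1},\qquad F_i=E_i\otimes L_i .\]
The $F_i$ are $\sP$-modules, and they come with isomorphisms $\overline f_{ij}\colon F_j\to F_i$ such that $\overline f_{ij}\overline f_{jk}=\zeta_{ijk}\overline f_{ik}$ for some roots of unity $\zeta_{ijk}$. We shall deform this twisted sheaf. The twist will disappear when we pass to supports.

The sheaves of differential operators on the $L_i$ glue to a sheaf $\Diff$ on $Z$. Consider its Rees algebra
\[\sD=\bigoplus_{k\ge0}\hbar^k\Diff^{\le k}.\]
It has no $\hbar$-torsion, $\sD/\hbar\sD=\sP$, and the bracket $\hbar^{-1}[\,,]$ on $\sD$ lifts the Poisson bracket. Operators on half-forms have a canonical transposition $P\mapsto P^{\top}$. The formula $(\hbar^kP)^*=(-\hbar)^kP^{\top}$ defines an anti-involution of $\sD$ which sends $\hbar$ to $-\hbar$ and induces the identity on $\sP$. Its fixed sheaf $\sD^+$ is closed under $\hbar^{-1}[\,,]$. Moreover
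\begin{equation}\label{eq.parity}
\sD^+\cap\hbar\sD\subset\hbar^2\sD,
\end{equation}
because $\hbar b\in\sD^+$ implies $b^*=-b$, and hence $b\equiv0$ modulo $\hbar$.

Lift the series $H_{ij}$ to series $\widehat H_{ij}\in t\sD^+(U_{ij})[[t]]$, with $\widehat H_{ji}=-\widehat H_{ij}$. This is done by lifting in coordinates and averaging over $*$. In $\sD[\hbar^{-1}][[t]]$ put
\[G_{ij}=\exp(\widehat H_{ij}/\hbar),\qquad c_{ijk}=G_{ij}G_{jk}G_{ik}^{-1}.\]
The automorphism $\gamma_{ij}=\Ad G_{ij}=\exp(\hbar^{-1}\ad\widehat H_{ij})$ preserves $\sD[[t]]$ and reduces to $g_{ij}$ modulo $\hbar$. By the BCH formula, $c_{ijk}=\exp(b/\hbar)$ with $b\in t\sD^+[[t]]$. By Lemma~\ref{lem.cocycle}, $b$ vanishes modulo $\hbar$. Then \eqref{eq.parity} gives
\begin{equation}\label{eq.gerbe}
c_{ijk}\in1+t\hbar\,\sD[[t]].
\end{equation}

Let $A$ be a local Artin $\C[[t,\hbar]]$-algebra with residue field $\C$, and put $\sD_A=\sD\otimes_{\C[\hbar]}A$. The $\gamma_{ij}$ and the $c_{ijk}$ specialize to automorphisms and to units of $\sD_A$.

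\begin{definition}
Let $\sM(A)$ be the set of isomorphism classes of the following data:
\begin{enumerate}
\item sheaves of $\sD_A$-modules $M_i$ on $U_i$, flat over $A$;
\item $A$-linear isomorphisms $f_{ij}\colon M_j\to M_i$ over $U_{ij}$ such that
\[f_{ij}(am)=\gamma_{ij}(a)f_{ij}(m),\qquad f_{ij}f_{jk}=\zeta_{ijk}\,c_{ijk}\,f_{ik};\]
\item an identification of $(M_i,f_{ij})\otimes_A\C$ with $(F_i,\overline f_{ij})$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem.hull}
The functor $\sM$ has a hull $R$. There is a complete local Noetherian $\C$-algebra $R_0$ such that $R/tR\simeq R_0[[\hbar]]$ as $\C[[\hbar]]$-algebras.
\end{lemma}

\begin{proof}
Suppose first that $t=0$ in $A$. Then $\gamma_{ij}=\mathrm{id}$ and $c_{ijk}=1$. The sheaf $M_i\otimes L_i^{-1}$ is a module over the Rees algebra of ordinary differential operators, and it is locally free over $\Oh_Z\otimes A$. In other words, it is a deformation of $(E_i,\theta)$ as a bundle with a flat $\hbar$-connection.

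Give $\Lambda_i$ the $r$-th root of the metric $\det h$. The corresponding operators $D',D''$ on the bundles $E_i$ commute with the gluing maps. Since we have removed the scalar curvature, they anticommute and have square zero. The sheaf of smooth sections of $\End E$ is fine, so we can identify the smooth bundles underlying $M_i\otimes L_i^{-1}$ with $E_i\otimes A$, compatibly with the gluing maps. The sum of the $\debar$-operator and of the $\hbar$-connection is then an operator of square zero of the form $D''+\hbar D'+a$. Conversely every such operator arises in this way. Thus $\sM(A)$ is the set of solutions of
\begin{equation}\label{eq.MC}
(D''+\hbar D')a+\tfrac12[a,a]=0,\qquad a\in\mathfrak l^1\otimes\m_A,
\end{equation}
modulo the gauge action of $\exp(\mathfrak l^0\otimes\m_A)$. In particular the tangent space of $\sM$ is $H^1(\mathfrak l,D'')$, which is finite dimensional.

Schlessinger's conditions (H1) and (H2) hold for $\sM$ by the usual argument for modules. Indeed, if $A''\to A$ is surjective, the fibre product of flat modules over $A'$ and $A''$ along an isomorphism over $A$ is flat over $A'\times_AA''$ \cite[Lemma 3.4]{schlessinger}, and the $\sD$-action and the maps $f_{ij}$ are defined on it componentwise. So $\sM$ has a hull $R$, and $R/tR$ is a hull for its restriction to the algebras with $t=0$.

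Let $\Def_{\mathfrak k}$ be the deformation functor of the differential graded Lie algebra $(\mathfrak k,D'')$, and let $R_0$ be its hull. Since $D'$ vanishes on $\mathfrak k$, we have a natural map $\Def_{\mathfrak k}(A)\to\sM(A)$ for the algebras with $t=0$. It is bijective on tangent spaces by Theorem~\ref{thm.simpson}. We check that it is smooth.

Let $A'\to A$ be a small extension with kernel $I$. Let $a$ be a Maurer--Cartan element of $\mathfrak k\otimes\m_A$, and let $b$ be a solution of \eqref{eq.MC} over $A'$ which lifts $a$. Choose a lifting $a'\in\mathfrak k^1\otimes\m_{A'}$ of $a$. Since $\hbar I=0$,
\[D''a'+\tfrac12[a',a']=D''(a'-b).\]
By the injectivity of $H^2(\mathfrak k)\to H^2(\mathfrak l)$, we can correct $a'$ by an element of $\mathfrak k^1\otimes I$ so that both sides vanish. By the surjectivity on $H^1$, we can correct it further so that $a'-b$ is exact in $\mathfrak l\otimes I$. Then $a'$ is gauge equivalent to $b$, which proves smoothness.

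The functor $\Def_{\mathfrak k}$ does not involve $\hbar$, so its hull as a functor of $\C[[\hbar]]$-algebras is $R_0[[\hbar]]$. The lemma follows from the uniqueness of hulls.
\end{proof}

The next lemma expresses the fact that the dependence on $t$ becomes inner after multiplication by $\hbar$.

\begin{lemma}\label{lem.derivation}
There is a $\C$-linear derivation $\xi$ of $R$ with $\xi(t)=\hbar$ and $\xi(\hbar)=0$.
\end{lemma}

\begin{proof}
Let $\varepsilon^2=0$, and denote by a prime the substitution $t\mapsto t+\varepsilon\hbar$. Then $G'_{ij}=v_{ij}G_{ij}$, where
\[v_{ij}=1+\varepsilon\hbar\,(\de_tG_{ij})G_{ij}^{-1}
=1+\varepsilon\sum_{m\ge0}\frac{(\hbar^{-1}\ad\widehat H_{ij})^m}{(m+1)!}\,\de_t\widehat H_{ij}.\]
The series on the right has coefficients in $\sD$, with no pole in $\hbar$. The identities
\[\gamma'_{ij}=\Ad(v_{ij})\,\gamma_{ij},\qquad c'_{ijk}v_{ik}=v_{ij}\,\gamma_{ij}(v_{jk})\,c_{ijk}\]
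hold after inverting $\hbar$. Hence they hold in $\sD[[t]][\varepsilon]$, and can be specialized.

Let $A=R/\m_R^k$, and let $(M_i,f_{ij})$ be the versal object over $A$. Let $A'$ be the ring $A[\varepsilon]$ with the $\C[[t,\hbar]]$-algebra structure $t\mapsto t+\varepsilon\hbar$, $\hbar\mapsto\hbar$. Then $\sD_{A'}=\sD_A[\varepsilon]$. The above identities say that $(M_i[\varepsilon],\,v_{ij}f_{ij})$ is an object over $A'$ which lifts $(M_i,f_{ij})$. By versality the projection $R\to A$ lifts to a morphism $R\to A'$. Its $\varepsilon$-component is a derivation $R\to R/\m_R^k$ sending $t$ to $\hbar$ and $\hbar$ to $0$.

For each $k$, such derivations form a nonempty finite dimensional affine space. An inverse system of such spaces satisfies the Mittag-Leffler condition, so its limit is nonempty.
\end{proof}

\begin{proposition}\label{prop.product}
We have $R\simeq R_0[[t,\hbar]]$ as $\C[[t,\hbar]]$-algebras.
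\end{proposition}

\begin{proof}
Write $R_0=\C[[x]]/J_0$, with $x=(x_1,\dots,x_d)$. By Lemma~\ref{lem.hull}, $R=\C[[x,\hbar,t]]/J$ for an ideal $J$ which reduces to $J_0[[\hbar]]$ modulo $t$. We can choose finitely many generators $\varphi_a$ of $J$ whose reductions modulo $t$ are elements $f_a$ of $J_0$, some of them possibly zero, generating $J_0$.

Suppose that $\varphi_a=f_a+t^kg_a$ for some $k\ge1$ and all $a$. Then $J+(t^k)$ is generated by $J_0$ and $t^k$. Lift the derivation of Lemma~\ref{lem.derivation} to a derivation
\[\hbar\,\de_t+\sum_{j\ge0}t^jv_j\]
preserving $J$, where each $v_j$ is a combination of the $\de/\de x_l$ with coefficients in $\C[[x,\hbar]]$. Apply it to $\varphi_a$ and take the coefficient of $t^{k-1}$. We get
\[v_{k-1}(f_a)+k\hbar\,g_a|_{t=0}\in J_0[[\hbar]].\]
Write $v_{k-1}=w_0+k\hbar w$, with $w_0$ independent of $\hbar$. As $f_a$ is independent of $\hbar$ too, the terms of positive degree in $\hbar$ give
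\[w(f_a)+g_a|_{t=0}=\sum_b\lambda_{ab}f_b,\qquad\lambda_{ab}\in\C[[x,\hbar]].\]
The change of variables $x\mapsto x+t^kw(x)$ transforms $\varphi_a$ into a series congruent to $f_a+t^k\sum_b\lambda_{ab}f_b$ modulo $t^{k+1}$. Replacing the new $\varphi_a$ by $\varphi_a-t^k\sum_b\lambda_{ab}\varphi_b$, we obtain generators congruent to $f_a$ modulo $t^{k+1}$.

The successive changes of variables and of generators converge $t$-adically. In the limit $J$ is generated by $J_0$.
\end{proof}

\section{Coisotropic deformations induced by Higgs bundles}

\begin{theorem}\label{thm.main}
Let $Z$ be a compact K\"ahler coisotropic submanifold of a holomorphic Poisson manifold $(X,\pi)$, and let $C$ be a multivalued one-form on $Z$. Then $\pi^{\#}_*C$ is integrable in each of the following cases:
\begin{enumerate}
\item $C$ is the spectral cycle of a polystable Higgs bundle which, if $\dim Z\geq 2$, satisfies \eqref{eq.bogomolov};
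\item $C=[\Sigma]$ for a reduced subspace $\Sigma$ such that $H^1(\Sigma,\C)\to H^1(\Sigma,\Oh_\Sigma)$ is surjective, for instance a smooth one.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.artin}, it suffices to write $C$ as a sum of cycles of central fibres of formal families in $\sY$.

(1) By Proposition~\ref{prop.product}, there is a morphism of $\C[[t]]$-algebras $R\to\C[[t]]$ sending $\hbar$ to $0$. Pull back the versal object to the rings $\C[t]/(t^k)$ and take the inverse limit. We obtain $\sP[[t]]$-modules $M_i$ on $U_i$, locally free of rank $r$ over $\Oh_Z[[t]]$, with $M_i/tM_i=F_i$. Over $U_{ij}$ they are related by $g_{ij}$-semilinear isomorphisms $f_{ij}$. It remains to extract from them untwisted families with the correct multiplicities.

We work on one $U_i$ and drop the index. The sheaf of rings $\Oh_Z[[t]]$ is coherent with Noetherian stalks \cite[Theorem 1.2.5]{KS}, and these stalks are local domains. Let $\sQ$ be the image of $\sP[[t]]$ in the endomorphisms of $M$. By the Cayley--Hamilton theorem, $\sQ$ is generated over $\Oh_Z[[t]]$ by the monomials in $p_1,\dots,p_n$ with exponents less than $r$. So $\sQ$ is coherent and torsion free.

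For $z\in U_i$, let $\mathfrak p_a$ be the minimal primes of $\sQ_z$, and let $\ell_a$ be the length of the localization of $M_z$ at $\mathfrak p_a$. For $1\le m\le r$ put
\[\sJ_{m,z}=\bigcap_{\ell_a\ge m}\mathfrak p_a .\]
We claim that these are the stalks of a coherent ideal $\sJ_m\subset\sQ$. The nilradical $\sN$ of $\sQ$ is the kernel of the form $(b,b')\mapsto\tr_M(bb')$, so it is coherent, and $\sN^r=0$. Consider the coherent $\sQ/\sN$-module
\[M'=\bigoplus_{k<r}\sN^kM/\sN^{k+1}M.\]
Let $K$ be the fraction field of $\Oh_Z[[t]]_z$. Then $(\sQ/\sN)_z\otimes K$ is the product of the residue fields $K_a$ of the $\mathfrak p_a$, and $M'_z\otimes K=\prod_aK_a^{\ell_a}$. It follows that $\sJ_{m,z}$ is the stalk of the annihilator of the quotient of $\bigwedge^m_{\sQ/\sN}M'$ by its $\Oh_Z[[t]]$-torsion. This proves the claim.

The algebra $\sQ_m=\sQ/\sJ_m$ is coherent and torsion free over $\Oh_Z[[t]]$. Therefore $\sQ_m/t^k\sQ_m$ is a quotient of $\sP[t]/(t^k)$ which is coherent over $\Oh_Z$ and flat over $\C[t]/(t^k)$. It defines a closed subspace of $T^*U_i\times\Spec\C[t]/(t^k)$, finite over $U_i$. The definition of $\sJ_{m,z}$ involves only the ring $\sQ_z$ and the module $M_z$, and these are preserved by the pairs $(g_{ij},f_{ij})$. Hence the subspaces glue to a formal family in $\sY$. Let $C_m$ be the $n$-dimensional cycle of its central fibre.

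The modules $M_z\otimes K$ and $\bigoplus_m\sQ_{m,z}\otimes K$ have the same composition factors, namely $K_a$ with multiplicity $\ell_a$. So every vector field $v\in\Theta_Z\subset\sP$ has the same characteristic polynomial on both. For general $z$, each $\sQ_m/t\sQ_m$ is free over $\Oh_Z$ at $z$. Since $t$ is not a zero divisor, $\sQ_{m,z}$ is then free over $\Oh_Z[[t]]_z$, and we may reduce the equality of characteristic polynomials modulo $t$. This gives $C=\sum_mC_m$.

(2) After a dilation of the fibres, Lemma~\ref{lem.stokes} applied to $T^*Z$ shows that $\Sigma$ is Lagrangian. So its ideal $\sI$ is closed under the bracket. Apply Lemma~\ref{lem.abelian} to $\Sigma\subset T^*Z$, with $m=1$ and with the cocycle $e^{H_{ij}}$ of Lemma~\ref{lem.cocycle}, restricted to a suitable finer covering. The ideals $e^{a_i}(\sI[[t]])$ correspond to one another under the $g_{ij}$, and they define a formal family with central fibre $\Sigma$.

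If $\Sigma$ is smooth, it is compact K\"ahler, because relatively compact open subsets of $T^*Z$ are K\"ahler. So the surjectivity holds in this case.
\end{proof}

\begin{corollary}
If $Z$ is a compact coisotropic curve, then $\pi^{\#}_*C$ is integrable for every multivalued one-form $C$.
\end{corollary}

\begin{proof}
We may assume that $C$ is reduced and irreducible. The direct image on $Z$ of the structure sheaf of its normalization is a Higgs bundle with spectral cycle $C$. It has no invariant subbundle of intermediate rank, so it is stable.
\end{proof}

\begin{corollary}
Let $Z$ be a projective coisotropic submanifold whose anchor map is injective at the general point, for instance a Lagrangian submanifold of a symplectic manifold. If $\pi_1(Z)$ has infinitely many conjugacy classes of semisimple representations in $GL_r(\C)$, then $r[Z]$ is the limit of an analytic family of coisotropic cycles which are not supported on $Z$.
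\end{corollary}

\begin{proof}
The character variety is affine of positive dimension, so it is not compact. It is homeomorphic to the moduli space of polystable Higgs bundles of rank $r$ with vanishing Chern classes, on which the Hitchin map is proper \cite[Theorems 6.11 and 7.18]{S94}. Hence one of these Higgs bundles has a spectral cycle $C$ which is not supported on the zero section. The same is then true for $\pi^{\#}_*C$, and Theorem~\ref{thm.main} gives the family.
\end{proof}

\section{An obstructed two-valued form}

We show that the hypothesis \eqref{eq.bogomolov} cannot be omitted from Theorem~\ref{thm.main}. The first ingredient is a variant of a construction of Bogomolov and De Oliveira \cite{BDO1,BDO2}.

\begin{lemma}\label{lem.jump}
There is a smooth family $s\colon\sB\to\Delta$ of projective surfaces $B_a$ such that:
\begin{enumerate}
\item $B_0$ carries a Higgs bundle of rank two with reduced and irreducible spectral cycle;
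\item for $a\ne0$, every multivalued one-form on $B_a$ is a multiple of the zero section.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be an abelian threefold, $\omega\ne0$ a constant one-form on $W$, and $\sL$ the pull-back of a sufficiently ample line bundle on $W/\pm1$. The odd sections of $\sL$ vanish at the $64$ fixed points of $-1$. By Serre's theorems on $W/\pm1$, their differentials at these points can be prescribed arbitrarily, and the odd sections with zero differentials there have no other common zero.

By Bertini's theorem there is an odd section $\psi_0$ with smooth divisor whose differential at every fixed point is a nonzero multiple of $\omega$. Choose an odd section $\psi_1$ whose differential vanishes at one fixed point and is not proportional to $\omega$ at another. For small $a$, the surface $V_a=\{\psi_0+a\psi_1=0\}$ is smooth and connected. Its tangent planes at the fixed points are all equal to $\ker\omega$ if $a=0$, and two of them are distinct if $a\ne0$. Let $\widetilde V_a$ be the blow-up of $V_a$ at the fixed points, and let $\rho\colon\widetilde V_a\to B_a=\widetilde V_a/\pm1$ be the quotient. The $B_a$ form a smooth family.

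Near a fixed point take coordinates $(u,v)$ on $V_a$ in which the involution is $-1$. Then $x=u^2$ and $y=v/u$ are coordinates on a chart of $B_a$. A constant form $\beta$ restricts to $df$ with $f$ odd, so $f=u\,g(x,y)$ and
\[\beta=u^{-1}\bigl(\tfrac12g\,dx+x\,dg\bigr).\]
The function $g(0,y)$ vanishes identically if and only if $\beta$ vanishes on the tangent plane. In that case $\beta$ is a holomorphic section of $\rho^*\Omega^1_{B_a}$ near the exceptional curve. Otherwise its coefficients are unbounded.

For $a=0$, the form $\omega$ is thus a section of $\rho^*\Omega^1_{B_0}$. It is nonzero because $V_0$ is ample. Multiplication by $\omega$ is a Higgs field on $\rho_*\Oh_{\widetilde V_0}$, whose spectral cycle is the reduced and irreducible two-valued form $\pm\omega$. This proves (1).

Let $a\ne0$. A multivalued form on $B_a$ pulls back to the complement of the fixed points in $V_a$. The symmetric functions of its branches extend by Hartogs' theorem, so we get a multivalued form on $V_a$. Let $S$ be a resolution of one of its components, and let $\mu\colon S\to V_a$ be the projection. Consider the pull-back of the conormal sequence
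\[0\to\mu^*\sL^{-1}\to\Oh_S^{\oplus3}\to\mu^*\Omega^1_{V_a}\to0 .\]
Since $\mu^*\sL$ is nef and big, $H^1(S,\mu^*\sL^{-1})=0$. So the tautological section of $\mu^*\Omega^1_{V_a}$ comes from a constant form $\beta$ on $W$. Being a branch of a multivalued form on $B_a$, the form $\beta$ has bounded coefficients. Hence it vanishes on two distinct planes, and $\beta=0$. This proves (2).
\end{proof}

\begin{theorem}\label{thm.counter}
There are a projective threefold $Z$, embedded as a Lagrangian in a holomorphic symplectic manifold $Y$, and a stable Higgs bundle of rank two on $Z$, such that no positive multiple of its spectral cycle is integrable.
\end{theorem}

\begin{proof}
Let $s\colon\sB\to\Delta$ be as in Lemma~\ref{lem.jump}, and let $T=\C/\Gamma$ be an elliptic curve with flat coordinate $w$. The translations by the closed forms $\gamma\,ds$, $\gamma\in\Gamma$, are symplectic automorphisms of $T^*\sB$. Put
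\[Y=T^*\sB/\Gamma ds,\qquad M=\C\,ds/\Gamma ds=\sB\times T,\qquad Z=B_0\times T\subset M\subset Y .\]
The submanifold $Z$ is Lagrangian, being the quotient of the conormal bundle of $B_0$. Each level set $\{s=a\}\subset Y$ is a $T$-bundle over $T^*B_a$, and it meets $M$ in the preimage of the zero section. The Hamiltonian field of $s$ restricts to $\epsilon\,\de_w$ on $Z$, for a fixed sign $\epsilon$. Therefore the holomorphic function $s/t$ on $\sY$ restricts to the linear function $\epsilon\,\de_w$ on $\sY_0=T^*Z$.

Pull back to $Z$ the Higgs bundle of Lemma~\ref{lem.jump}(1), and add $dw$ to its Higgs field. The spectral cycle $C$ is reduced and irreducible of degree two, so this Higgs bundle is stable for every polarization. On the support of $C$ we have $s/t=\epsilon$.

Suppose that a multiple of $C$ is integrable, and let $\sC$ be as in Definition~\ref{def.integrable}. By properness, $s$ does not vanish on the support of $\sC_t$ for small $t\ne0$. A component $S$ of $\sC_t$ is a compact threefold, so it lies in a level set $\{s=a\}$ with $a\neq0$. Its image in $T^*B_a$ is compact and has dimension at least two. By Lemma~\ref{lem.jump}(2) this image is the zero section, and so $S\subset M$.

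It follows that, after shrinking the disc, $\sC$ is supported in the closure of $M\times\C^*$ in $\sY$. The central fibre of this closure is the normal bundle of $Z$ in $M$. This is a line subbundle of $T^*Z$ on which $s/t$ is a fibre coordinate. The support of $C$ is then contained in its section $\{s/t=\epsilon\}$, which is impossible because that support has degree two over $Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{artin} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem{BM} R. Bandiera, M. Manetti, \emph{On coisotropic deformations of holomorphic submanifolds}, arXiv preprint (2013).

\bibitem{BDO1} F. Bogomolov, B. De Oliveira, \emph{Symmetric tensors and the geometry of subvarieties of $\mathbb P^N$}, arXiv:math/0609471.

\bibitem{BDO2} F. Bogomolov, B. De Oliveira, \emph{Symmetric differentials of rank 1 and holomorphic maps}, Pure Appl. Math. Q. \textbf{7} (2011), 1085--1104.

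\bibitem{BX} D. Broka, P. Xu, \emph{Symplectic realizations of holomorphic Poisson manifolds}, arXiv:1512.08847.

\bibitem{DS} A. D'Agnolo, P. Schapira, \emph{Quantization of complex Lagrangian submanifolds}, Adv. Math. \textbf{213} (2007), 358--379.

\bibitem{DEL} R. Donagi, L. Ein, R. Lazarsfeld, \emph{A non-linear deformation of the Hitchin dynamical system}, arXiv:alg-geom/9504017.

\bibitem{DM} R. Donagi, E. Markman, \emph{Spectral curves, algebraically completely integrable Hamiltonian systems, and moduli of bundles}, arXiv:alg-geom/9507017.

\bibitem{FM} D. Fiorenza, M. Manetti, \emph{Formality of Koszul brackets and deformations of holomorphic Poisson manifolds}, Homology Homotopy Appl. \textbf{14} (2012), 63--75.

\bibitem{he} S. He, \emph{The branched deformations of the special Lagrangian submanifolds}, arXiv:2202.12282.

\bibitem{hitchin} N. Hitchin, \emph{Deformations of holomorphic Poisson manifolds}, arXiv:1105.4775.

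\bibitem{kaledin} D. Kaledin, \emph{Some remarks on formality in families}, Mosc. Math. J. \textbf{7} (2007), 643--652.

\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Deformation quantization modules}, Ast\'erisque \textbf{345} (2012).

\bibitem{lehn} C. Lehn, \emph{Deformations of Lagrangian subvarieties of holomorphic symplectic manifolds}, arXiv:1112.1887.

\bibitem{mclean} R. C. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. \textbf{6} (1998), 705--747.

\bibitem{mladenov} B. Mladenov, \emph{Formality of differential graded algebras and complex Lagrangian submanifolds}, arXiv:2007.05498.

\bibitem{pourcin} G. Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$}, Ann. Scuola Norm. Sup. Pisa \textbf{23} (1969), 451--459.

\bibitem{ran} Z. Ran, \emph{Deformations of log-Lagrangian submanifolds of Poisson manifolds}, arXiv:1311.2656.

\bibitem{schlessinger} M. Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. \textbf{130} (1968), 208--222.

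\bibitem{S88} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem{S92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem{S94} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES \textbf{80} (1994), 5--79.

\bibitem{voisin} C. Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179} (1992), 294--303.

\bibitem{zhao} Y. Zhao, \emph{Moduli of sheaves and deformation to the normal cone}, arXiv:2511.17700.

\end{thebibliography}

\end{document}
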